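# Lieb-Schultz-Mattis Constraints in Open Quantum Systems: Relaxation Time versus Spectral Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Translation invariance and strong U(1) symmetry are believed to forbid a unique gapped steady state of a local Lindbladian at noninteger filling, and have been conjectured to do so at every filling. We show that neither statement holds in general. For every positive rational filling, we construct a nearest-neighbor Lindbladian with both symmetries, a unique steady state, and a gap bounded below independently of the system size. We then prove a constraint that does hold. In any dimension, a noninteger charge per layer forces the relaxation time of steady-state fluctuations to be at least of order $L/\log V$, where $L$ is the length and $V$ the volume. The proof assumes neither detailed balance nor stability under flux insertion, and the bound can fail at integer filling.

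---

Symmetry and filling can rule out a featureless state of matter. The Lieb-Schultz-Mattis (LSM) theorem [1] excludes a unique gapped ground state for a translation-invariant, charge-conserving chain at noninteger filling. Oshikawa extended it to higher dimensions by assuming that the gap survives flux insertion [2]. This assumption was later removed [3,4], and the theorem was recast as the integrality of a many-body index [5].

Kawabata, Sohal, and Ryu carried the flux argument over to Lindbladians [6]. Under the analogous assumption, they concluded that strong U(1) symmetry and translation invariance exclude a unique gapped steady state at noninteger filling. Arguments based on strong-to-weak symmetry breaking and hydrodynamics then led to the conjecture that the spectrum is gapless at every filling [7,8]. Other work has sought the LSM constraint in properties of mixed states [9,10] or in the singular values of channels [11]. It is also known that gaps and relaxation times of open systems can differ widely, for example through the skin effect [12,13]. To our knowledge, however, the spectral statements of Refs. [6,7] have been neither proved nor refuted.

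In this Letter, we settle both with a counterexample at every positive rational filling (Theorem 1). The flux assumption of Ref. [6] therefore cannot be removed, unlike its closed-system counterpart. We then prove an unconditional LSM theorem in all dimensions, in which a relaxation time replaces the inverse gap (Theorem 2).

*Gap, relaxation time, and symmetry.*—We consider finite-dimensional spins on a periodic $L_1\times\dots\times L_d$ lattice with $V$ sites, and write $L=L_1$. The Lindbladian is

$$
\mathcal L\rho=-i[H,\rho]+\sum_a\Big(F_a\rho F_a^\dagger-\tfrac12\{F_a^\dagger F_a,\rho\}\Big). \tag{1}
$$

Its local terms have bounded range, norm, and number per site. The charge is $\hat N=\sum_x n_x$, where $n_x$ has bounded integer spectrum. Strong U(1) symmetry means that each term of $H$ and each $F_a$ commutes with $\hat N$. We work in the sector $\hat N=N=\nu V$. As in Ref. [6], the gap $\Delta$ is the smallest value of $-\mathrm{Re}\,\lambda$ among the eigenvalues in this sector, after one zero eigenvalue is removed.

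For a steady state $\rho$, write $\langle A\rangle=\mathrm{tr}\,\rho A$, $\|A\|_\rho=\langle A^\dagger A\rangle^{1/2}$, and $A(t)=e^{t\mathcal L^\dagger}A$. Call $A$ neutral if it commutes with $\hat N$. The relaxation time $\tau$ is the least $t$ such that

$$
\|A(t)-\langle A\rangle\|_\rho\le e^{-1}\|A-\langle A\rangle\|_\rho\quad\text{for all neutral }A, \tag{2}
$$

with $\tau=\infty$ if there is none. By the Kadison-Schwarz inequality, the evolution contracts $\|\cdot\|_\rho$. Hence

$$
\|A(t)-\langle A\rangle\|_\rho\le e^{-\lfloor t/\tau\rfloor}\|A\|. \tag{3}
$$

*Absence of a spectral constraint.*—Our first result is the following.

**Theorem 1.** For every rational $\nu>0$, there are a constant $\Delta_0>0$ and a one-dimensional, nearest-neighbor, translation-invariant Lindbladian with strong U(1) symmetry that has the following property. On every ring of length $L$ for which $\nu L\ge3$ is an integer, the steady state at filling $\nu$ is unique and $\Delta\ge\Delta_0$. The on-site dimension and the local terms do not depend on $L$.

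We deduce this from a classical statement, proved in the Supplemental Material.

**Proposition.** For each integer $q\ge3$, there is a translation-invariant continuous-time Markov process with finitely many states and at most one particle per site, whose transitions conserve particle number and involve five consecutive sites, with the following property. On a ring of $M=qN$ sites with $N\ge3$ particles,

$$
\big|\mathbb E_\sigma f(\sigma_t)-\mathbb E_{\sigma'}f(\sigma_t)\big|\le C_M\,e^{-ct}\max|f| \tag{4}
$$

for all functions $f$ and all initial configurations $\sigma,\sigma'$. The constant $c>0$ does not depend on $M$.

To prove Theorem 1, apply Eq. (4) to an eigenfunction of the Markov generator. Every nonconstant eigenfunction has $\mathrm{Re}\,\lambda\le-c$. The zero eigenvalue has no Jordan block because the semigroup is bounded, so it is simple.

Now set $H=0$. For each local transition $u\to v$ of rate $w$, take the dissipator $\sqrt w\,|v\rangle\langle u|$. Add as dissipators the projectors onto all single-site basis states. All these operators commute with $\hat N$, and diagonal density matrices evolve by the Markov process.

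The off-diagonal matrices also form an invariant subspace. Let $w(\sigma)$ be the total transition rate in $\sigma$. For $\sigma\ne\sigma'$, the element $|\sigma\rangle\langle\sigma'|$ is damped at rate at least $[w(\sigma)+w(\sigma')]/2+1$. It feeds off-diagonal elements at total rate at most $\min\{w(\sigma),w(\sigma')\}$. The sum of the moduli of the off-diagonal entries thus decays at least as $e^{-t}$. The steady state is therefore unique, and $\Delta\ge\min\{c,1\}$.

Finally, for $\nu=p/r$, take $q=4r$ and group $4p$ consecutive sites into one. The result is a nearest-neighbor chain of length $L=M/4p$ with $N=\nu L$. ∎

The counterexample extends to any dimension when $L_1,\dots,L_d$ are pairwise coprime. The multiples of $(1,\dots,1)$ then visit every site, and laying the chain along them gives a local Lindbladian invariant under all translations.

The process combines three mechanisms. First, particles gather into platoons behind slow leaders, as in traffic models [14]. Seen from its leader, a platoon is an open exclusion process in a gapped phase [15].

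Second, each leader paints random colors on the ring and checks that it meets its own colors one lap later. A second platoon is detected at a size-independent rate, after which a merger is unavoidable. This is a form of self-stabilizing leader election [16].

Third, the position of the surviving platoon would ordinarily produce slow modes. We remove them by occasionally advancing the platoon through a nearly uniform random distance. A periodic schedule for these events would itself be a slow mode. We instead trigger them at local maxima of a random bit stream, in the spirit of marker constructions and finitely dependent processes [17].

*Lieb-Schultz-Mattis theorem for the relaxation time.*—Filling does constrain $\tau$.

**Theorem 2.** Let $\mathcal L$ have strong U(1) symmetry, and let $\rho$ be a steady state of charge $N$ that is invariant under the unit translation $T$ along the first axis. There is a constant $c>0$, depending only on $d$ and the local bounds, such that the following holds. If $N/L=\nu L_2\cdots L_d$ is not an integer and $\log V\le cL$, then

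$$
\tau\ge \frac{cL}{\log V}. \tag{5}
$$

The invariance of $\rho$ is automatic when $\mathcal L$ is translation invariant and $\rho$ is unique. Suppose also that $\rho$ has full rank in its sector and that $\mathcal L^\dagger$ is normal for the inner product $\langle A^\dagger B\rangle$, as under detailed balance with respect to this inner product. Then $\tau=1/\Delta$, and $\Delta\le\log V/(cL)$. For this class, we obtain the conclusion of Ref. [6] with a rate and without the flux assumption.

We prove the theorem by adapting the index argument of Bachmann, Bols, De Roeck, and Fraas [5]. Their argument needs local charge fluctuations and clustering, and we obtain both from the dissipative evolution. Clustering was derived in a similar way in Refs. [18,19].

We use the Lieb-Robinson bound in the following form [18,20]. If $A^\ell(t)$ is evolved with only the terms within distance $\ell$ of the support of $A$, then $\|A(t)-A^\ell(t)\|\le CV^2\|A\|e^{\mu(vt-\ell)}$, with size-independent $C,\mu,v>0$. We may take $L$ large, since $c$ can be chosen small. Set

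$$
\ell=L/40,\qquad t=\ell/2v,\qquad \delta=e^{-\lfloor t/\tau\rfloor}+e^{-\mu\ell/2}.
$$

Write $\approx$ for equality up to $CV^a\delta^b$, with size-independent constants $C,a,b>0$. Let $\Omega$ be a purification of $\rho$. Let $S_-$ and $S_+$ be the slabs $|x_1|\le L/8$ and $|x_1-L/2|\le L/8$.

Let $Q$ be the charge in $0<x_1\le L/2$. Strong symmetry gives $\mathcal L^\dagger Q=J_-+J_+$, where $J_\pm$ are Hermitian, neutral, and supported at the two cuts. With $K_\pm=\int_0^tJ_\pm^\ell(s)\,ds$, we have $Q(t)\approx\bar Q:=Q+K_-+K_+$. Put $\bar Q'=T\bar QT^\dagger$. Equation (3) and the invariance of $\rho$ give

$$
\bar Q\,\Omega\approx\langle Q\rangle\Omega\approx\bar Q'\Omega. \tag{6}
$$

Decompose $\bar Q=\bar Q_-+Q_m+\bar Q_+$ and $\bar Q'=\bar Q'_-+Q_m+\bar Q'_+$, where the outer terms are supported in $S_\pm$ and $Q_m$ is the charge between the slabs. The difference $D=\bar Q'_--\bar Q_-$ equals $TK_-T^\dagger-K_-$ minus the charge of one layer. Thus $\langle D\rangle=-N/L$.

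Next, let $A$ and $B$ be neutral unitaries supported in $S_-$ and $S_+$. The truncated evolution of $AB$ factorizes, so stationarity and Eq. (3) give

$$
\langle AB\rangle=\langle (AB)(t)\rangle\approx\langle A(t)B(t)\rangle\approx\langle A\rangle\langle B\rangle .
$$

Since $\|A\Omega-\langle A\rangle\Omega\|^2=1-|\langle A\rangle|^2$, and likewise for $A^\dagger$,

$$
|\langle AB\rangle|\approx1\ \Longrightarrow\ |\langle A\rangle|\approx 1,\quad A\Omega\approx\langle A\rangle\Omega,\quad A^\dagger\Omega\approx\langle A^\dagger\rangle\Omega. \tag{7}
$$

For $0\le\phi\le2\pi$, define $Z_\pm(\phi)=e^{-i\phi\bar Q_\pm}e^{i\phi\bar Q'_\pm}$ and $\chi(\phi)=\langle Z_-(\phi)\rangle$. Equation (6) gives $\langle Z_-Z_+\rangle\approx1$, so Eq. (7) applies to $Z_-$. Because $D$ is supported in $S_-$,

$$
\frac{d\chi}{d\phi}=i\big\langle Z_-\,e^{-i\phi\bar Q'}De^{i\phi\bar Q'}\big\rangle\approx i\chi\,\langle D\rangle .
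$$

Hence $\chi(2\pi)\approx e^{-2\pi iN/L}$.

On the other hand, let $W_\pm=e^{2\pi i\bar Q_\pm}$. Charges are integers, so $W_-W_+=e^{2\pi i\bar Q}$, and Eq. (7) applies to $W_-$. The operator $T\bar Q_-T^\dagger$ differs from $\bar Q'_-$ by the charge of one layer outside $S_-$. Therefore $e^{2\pi i\bar Q'_-}=TW_-T^\dagger$, and

$$
\chi(2\pi)=\langle W_-^\dagger\,TW_-T^\dagger\rangle\approx|\langle W_-\rangle|^2\approx1 .
$$

If $N/L$ is not an integer, then $|e^{-2\pi iN/L}-1|\ge4/L$. Comparing the two values of $\chi(2\pi)$ gives $\delta\ge V^{-a'}$ for a constant $a'$. For small enough $c$, the condition $\log V\le cL$ makes $e^{-\mu\ell/2}\le V^{-a'}/2$. Then $\lfloor t/\tau\rfloor\le a'\log V+1$, which yields Eq. (5). ∎

*Dissipative spin-1 model.*—The filling condition in Theorem 2 cannot be dropped. Take spin 1 in any dimension, with $n_x=S^z_x+1$, $\nu=1$, and $H=0$. Use the dissipators $S_x^z$ on all sites and $|0,m+1\rangle\langle1,m|$, $m\in\{-1,0\}$, on all ordered bonds. The bond terms let a closest pair of opposite spins meet and annihilate, so $\psi=|0\cdots0\rangle$ is the unique steady state in the sector.

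Every dissipator annihilates $\psi$. Hence $A(t)\psi=e^{-tG/2}A\psi$ with $G=\sum_aF_a^\dagger F_a$. On the orthogonal complement of $\psi$ in the sector, $G\ge\sum_x(S_x^z)^2\ge2$. Thus $\tau\le1$ for every system size.

*Discussions.*—Strong U(1) symmetry and translation invariance do not force the gap to close at any positive rational filling. They do force steady-state fluctuations to relax slowly at noninteger filling. In the models of Theorem 1 with noninteger $\nu$, both effects occur together and $\tau\Delta$ diverges. Theorem 2 concerns singular values of the evolution in the norm $\|\cdot\|_\rho$, and so gives rigorous support to a view close to that of Ref. [11]. The form-factor anomaly and the Kubo-Martin-Schwinger degeneracy of Ref. [6] are algebraic results and are unaffected.

Our counterexamples have a large on-site dimension and steady states that are not of full rank. We do not claim that their gaps survive perturbations, so they are compatible with gapless hydrodynamics in generic models. Whether Eq. (5) is optimal remains open.

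---

# Supplemental Material

We prove the Proposition. Throughout, $c>0$ denotes constants independent of $M$, and "bounded" means bounded by a function of $M$. An event depending on $t$ holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $C_Me^{-ct}$, uniformly in the initial configuration. A random time is *fast* if it is at most $t$ w.o.p.

A sum of a bounded number of consecutive fast times with a common $c$ is fast. Indeed, by the strong Markov property, their exponential moments at rate $c/2$ multiply, and this affects only the prefactor.

## I. Definition of the process

*Platoons.*—Particles move only in the positive direction, which we call ahead. A particle is a *leader* if the next particle ahead is at distance at least 3, and a *follower* otherwise. The mean spacing is $q\ge3$, so a leader always exists. A *platoon* consists of a leader and the consecutive followers behind it, numbered from the leader.

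Each particle carries a flag, a message of fixed finite size, and $q$ bits of each of seven rows $\mathsf E,\mathsf X,\mathsf C,\mathsf R,\mathsf S,\mathsf Y,\mathsf O$. In a platoon of $n$ particles, each row has $B=qn$ bits, indexed from the leader. Each site carries a binary color, a veto bit, and a probe cell described below.

A follower is *pending* if its flag is set or the particle ahead is at distance 2. A leader is *stopped* if the color of the site ahead differs from $\mathsf E_1$.

A leader that is not stopped *ticks* at rate $\alpha=1/100$, and a pending follower ticks at rate 1. In both cases the tick is allowed only if the particle's own follower, if any, is not pending. A ticking particle clears its flag, sets that of its follower, and rewrites its bits and message. A follower also steps ahead if its distance to the particle ahead is 2.

A ticking leader draws four independent fair bits $\theta,a,\xi,\eta$. It steps ahead if $\theta=0$ or $\mathsf O_1=1$. When it steps, it paints the new site with color $a$ and blanks the veto bit and probe cell there.

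A particle with a follower steps only when that follower is adjacent, so no new leader ever appears. A leader disappears when it comes within distance 2 of the platoon ahead. We call this a *merger*.

*Sweeps.*—Each tick of a leader is relayed down its platoon as a *sweep*. When particle $i$ ticks, particle $i-1$ has completed this sweep and no later one, while particle $i+1$ has completed the preceding sweep and not this one. The rows therefore evolve as if the sweeps were executed one after another. A sweep can rewrite them in order of increasing index, passing along a finite message and looking one bit ahead.

The rules below have this form. Primes denote new values, and the message contains the drawn bits and the intermediate values that the rules need. If the leader steps, then $\mathsf E'_i=\mathsf E_{i+1}$ with $\mathsf E_{B+1}:=a$. A sweep with $\theta=0$ is *idle* and changes no other row. A sweep with $\theta=1$ is *active* and performs

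$$
\mathsf X'_i=\mathsf X_{i-1}\ \ (\mathsf X_0:=\xi),\qquad
\mathsf C'_i=\begin{cases}\mathsf C_i&\text{if }\mathsf X_i=\xi,\\ \xi&\text{otherwise,}\end{cases} \tag{S1}
$$

$$
\mathsf R'_i=\mathsf R_{i+1},\qquad \mathsf R_{B+1}:=\prod_{i=1}^B\mathsf C'_i, \tag{S2}
$$

$$
\mathsf S'_i=\mathsf S_{i+1},\qquad \mathsf S_{B+1}:=\mathsf R_1\prod_{i=2}^{B+1}(1-\mathsf R_i). \tag{S3}
$$

An active sweep with $\mathsf S_1=1$ is a *signal*. It sets $\mathsf O'=\mathsf Y$ and $\mathsf Y'=0$. Every other active sweep sets

$$
\mathsf O'_i=\mathsf O_{i+1}\ \ (\mathsf O_{B+1}:=0),\qquad 2\mathsf Y'_i+z_i=\mathsf Y_i+\eta+z_{i-1}, \tag{S4}
$$

with carry bits $z_i$ and $z_0=0$.

*Heights and keys.*—Number the particles in increasing order on the universal cover of the ring. The *height* of a particle is its position minus $q$ times its number. Heights never decrease, and any two differ by at most $M$.

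Label the leaders cyclically, with $j+1$ ahead of $j$. Let $x_j$, $h_j$, and $N_j$ be their positions, heights, and platoon sizes. Then

$$
h_j-h_{j-1}=(x_j-x_{j-1})-qN_j. \tag{S5}
$$

The *key* of a stopped leader is $\kappa_j=2h_j+b_j$, where $b_j$ is the color ahead of it. If there is only one leader, $j-1$ means the same leader one lap behind.

*Probes.*—A stopped leader compares $\kappa_j$ with $\kappa_{j-1}$ by means of a one-head machine. A probe cell holds a tape symbol and a possibly empty control state. A site is *live* if its control state is nonempty. A live site $y$ is a *tip* if $y-1$ is not live or holds a leader.

Each tip moves at rate 1. It may rewrite its tape symbol, and then does one of the following.

- *Extend*, if $y-1$ holds no leader. It puts its new control state at $y-1$, leaves the state "abort" at $y$, and empties the control state at $y-2$ unless a leader is there.
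- *Retract.* It empties the control state at $y$. If $y$ holds no leader and $y+1$ is live, it puts its new control state at $y+1$. Otherwise it disappears.

A stopped leader $j$ whose site is not live *launches* a probe at rate 1. It makes $x_j$ live, empties the control state at $x_j-1$, and clears the veto bit at $x_j+1$. The probe runs the following program, in which to abort means to keep retracting and do nothing else.

1. Extend until the site behind holds a leader, overwriting the tape at each visited site with its occupation number. Abort if the current site or the one behind holds a pending particle. At the last site, write an end mark, and abort unless the leader behind is stopped. Keep $b_j$ and $b_{j-1}$ in the control state.
2. Shuttle between the two leaders, crossing off one recorded particle and $q$ sites per trip, until either supply is exhausted. By Eq. (S5), this determines the sign of $\kappa_j-\kappa_{j-1}$.
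3. Extend to the leader behind. Abort if the end mark is missing, if that leader is not stopped, or if $\kappa_j<\kappa_{j-1}$. Otherwise, if $\kappa_j>\kappa_{j-1}$, set the veto bit of the current site in the same move.
4. Retract completely. In the last move, if the veto bit at $x_j+1$ is clear, *release* leader $j$ by changing the color at $x_j+1$ to its bit $\mathsf E_1$.

Every transition defined in this section involves only sites within distance 2 of the acting particle or tip, and none depends on $M$.

## II. Timing of sweeps

**Lemma 1.** Consider a platoon of $n$ particles that takes part in no merger and whose leader is never stopped.

(i) W.o.p., the leader ticks at least $ct$ times by time $t$.

(ii) Two copies of the platoon driven by the same Poisson clocks have, w.o.p., the same pending particles from time $t$ on.

*Proof.* Let $u_i$ count the sweeps completed by particle $i$. We normalize so that $u_1(0)=0$ and $u_{i-1}-u_i$ is 1 if $i$ is pending and 0 otherwise. When the clock of $i$ rings,

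$$
u_i\to\min\{u_i+1,\ u_{i-1},\ u_{i+1}+1\}, \tag{S6}
$$

with nonexistent terms omitted.

Trace a path backward in time from $(i,t)$. At each ring of the current particle, make a move to a particle attaining the minimum. The move costs 0 if it goes to $i-1$ and 1 otherwise. Then $u_i(t)$ equals the value of $u$ at any earlier point of the path plus the cost in between. For another solution with the same clocks, the same expression is an upper bound.

The total cost $w$ is at most $u_1(t)+n$. Free moves lower the index, and the others raise it by at most one. The path therefore has at most $2w+n\le 2u_1(t)+3n$ moves. There are at most $3^K$ sequences of $K$ moves. For each fixed sequence, the holding times are independent exponential variables of rate $\alpha$ or 1.

By the Chernoff and union bounds, the path has at most $K$ moves with probability at most $3^K2^{K+1}e^{-\alpha t/2}$. Taking $K=\lfloor\alpha t/6\rfloor$ proves (i).

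For (ii), the leader's clock rings at most $t/25$ times w.o.p. Every path then has at most $K=\lfloor t/12\rfloor$ moves for large $t$. The probability that such a path spends time $t/2$ or more on followers is at most $n3^K2^{K+1}e^{-t/4}\le2ne^{-t/10}$.

Hence, w.o.p., any path of the first copy $u$ and any path of the second copy $u'$ are on the leader at a common time $s$. If they start at $i$ and $i'$, respectively, then

$$
u'_i(t)-u_i(t)\le u'_1(s)-u_1(s)\le u'_{i'}(t)-u_{i'}(t).
$$

Since $i$ and $i'$ are arbitrary, $u'-u$ is constant at time $t$. Equation (S6) preserves this. ∎

## III. Merging of platoons

**Lemma 2.** (i) While no leader steps, every tip disappears after a bounded number of moves.

(ii) Suppose no merger occurs. If a probe launched by $j$ passes stage 3, then $j$ and $j-1$ are both stopped at that moment, and it has compared their keys correctly. While all leaders are stopped and no particle is pending, a newly launched probe aborts only if $\kappa_j<\kappa_{j-1}$.

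*Proof.* Apart from aborting, a tip reverses direction only at leaders. A tip that is not connected by live sites to the leader ahead therefore disappears on its first return. A connected tip destroys all the others between the two leaders as it extends, and they cannot act on its live sites. Once they are gone, each trip in stage 2 crosses off a symbol or ends the stage. This proves (i).

For (ii), leader $j$ does not tick while its probe exists. A follower is thus at rest if neither it nor any particle ahead of it in its platoon is pending. By induction along stage 1, when the tip passes its test at $y$, all particles of the platoon at sites $\ge y-1$ are at rest. The next particle makes at most one more step and never reaches $y$. The recorded occupations are therefore exact.

Leader $j-1$ can disturb the record only by stepping onto it. During stage 1 this erases the tip, and the next site takes over in the abort state. Later it erases the end mark. Finally, a released leader cannot be stopped again before it steps. So a probe that passes stage 3 has seen the same stop of $j-1$ in stages 1 and 3. The last claim follows directly from the program. ∎

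**Lemma 3.** From any configuration, the time until some leader steps is fast.

*Proof.* A leader that is not stopped remains so until it steps, and each of its ticks is a step with probability at least $1/2$. In this case Lemma 1(i) suffices.

Suppose instead that all leaders are stopped. A bounded number of rate-1 transitions removes all pending particles. By Lemma 2(i), a bounded number more removes the tips present at that time. From then on, until a release occurs, no veto is set in front of a leader of maximal key. The next probe launched by that leader releases it after a bounded number of rate-1 moves. This returns us to the first case. ∎

**Lemma 4.** If there are at least two leaders, the time until a merger is fast.

*Proof.* All statements refer to times before the first merger. The step counts of different leaders differ by at most $2M$. By Lemma 3, the time $t_0$ at which every leader has made $M$ steps is fast. After $t_0$, three facts hold:

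- The bit $\mathsf E_1$ of leader $j$ is the color that it painted at $x_j+1-qN_j$.
- The site ahead of leader $j-1$ has the color painted by $j$, unless $j-1$ has been released at its current position.
- Any probe connected to a leader was launched by that leader.

We first show that a new stop begins within a fast time. Sample in advance the color $a_j(m)$ painted at the $m$th step of leader $j$. Let $d_j$ be its initial distance to leader $j+1$. For $m>3M$, leader $j$ avoids being stopped after its $m$th step only if

$$
a_j(m+1-qN_j)=a_{j+1}(m+1-d_j).
$$

Since $j$ and $j+1$ are different leaders, these events are independent and have probability $1/2$. Leader $j$ reaches step $3M+1$ in a fast time by Lemma 3. If it is not stopped afterward, it makes at least $ct$ steps in time $t$ w.o.p., by Lemma 1(i). The claim follows.

Next, after $t_0$, two adjacent stopped leaders have different keys. Indeed, if $h_j=h_{j-1}$, then $x_{j-1}+1=x_j+1-qN_j$ by Eq. (S5). Thus $b_{j-1}$ equals the bit $\mathsf E_1$ of leader $j$, which differs from $b_j$ because $j$ is stopped.

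Now take a stop that begins after $t_0$, at height $h$. If it is ever released, the releasing probe found the leader behind stopped with a strictly smaller key, and set the veto in front of it. That second stop can be released only by a probe launched after the veto was set. Such a probe finds a third stop with a still smaller key, and so on.

All these stops are observed after $t_0$, so their keys are bounded below. The sequence must therefore end with a stop, at height at most $h$, that is not released before the merger. Until then, no height exceeds $h+M$. Only a bounded number of further steps can precede the merger, and Lemma 3 completes the proof. ∎

Call a configuration *regular* if it has one leader, all its probe cells and veto bits are blank, and its leader can never again be stopped. The process cannot leave the set of regular configurations.

**Lemma 5.** The time to reach a regular configuration is fast.

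*Proof.* By Lemma 4, a single leader remains after a fast time. Its row $\mathsf E$ has length $qN=M$. After $M$ steps, $\mathsf E_1$ is always the color of the site ahead, so the leader is never stopped and launches no probe.

During the next $M$ steps it blanks every site. No tip can reenter the blanked region, since tips neither extend onto a leader nor retract onto a site that is not live. By Lemma 3, these $2M$ steps take a fast time. ∎

## IV. Relaxation of a single platoon

From now on, configurations are regular and $B=M$. The ticks obey Eq. (S6), so their times are independent of all the drawn bits. By Lemma 1(i), any time window of length proportional to $t$ contains, w.o.p., at least $ct$ active and $ct$ idle sweeps.

*Markers.*—Number the active sweeps $s=1,2,\dots$, with bits $\xi_s$ and $\eta_s$. Extend $\xi_s$ to $s\le0$ by independent fair bits, and put

$$
\omega_s=\sum_{m\ge0}\xi_{s-m}2^{-m-1}.
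$$

These numbers are almost surely distinct. Call $s$ a *record* if $\omega_s>\omega_{s-i}$ for $1\le i\le M$. Call it a *marker* if it is a record and none of $s+1,\dots,s+M$ is. Markers are more than $M$ apart.

**Lemma 6.** The probability that $n$ given consecutive indices contain no marker is at most $C_M(3/4)^n$.

*Proof.* Divide the indices into $J=\lfloor n/M\rfloor$ blocks of length $M$. Let $w_j$ be the maximum of $\omega$ in block $j$, attained at $p_j$. If $w_{j-1}<w_j>w_{j+1}$, then $p_j$ is a marker. Without markers, the sequence $w_j$ must therefore first decrease and then increase, where either part may be empty.

Truncate each $w_j$ to $2M$ binary digits. The truncated sequence is specified by how often each of the $4^M$ values occurs in each part. This gives at most $(J+1)^{2\cdot4^M}$ possibilities. There are $M^J$ choices of the positions $p_j$.

Since $p_j-p_{j-1}<2M$, these data determine every bit in the first $J-1$ blocks. The probability is thus at most

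$$
(J+1)^{2\cdot4^M}M^J\,2^{-(J-1)M}.
$$

The first factor is polynomial in $J$, and $M^{1/M}<3/2$. ∎

For $s>M$, sweep $s$ reads $\mathsf X_i=\xi_{s-i}$. From the first such $s$ with $\xi_s\ne\xi_{s-i}$ onward, Eq. (S1) makes $\mathsf C'_i$ the indicator of $\omega_s>\omega_{s-i}$. The probability that some $i$ has no such mismatch in $n$ sweeps is at most $M2^{-n}$.

Once all the $\mathsf C_i$ are correct, $\mathsf R_{M+1}$ indicates records. After $2M$ further active sweeps, Eqs. (S2) and (S3) make $s$ a signal exactly when $s-2M$ is a marker. Together with Lemma 6, this gives the following.

(∗) For fixed $0<\beta<\beta'$, w.o.p. a signal occurs in the time window $[\beta t,\beta' t]$, and all signals after time $\beta t$ are more than $M$ active sweeps apart.

Describe a regular configuration by the position $x$ of its leader and the configuration $\zeta$ seen from the leader. Every function of the configuration is a sum of $M$ terms $e^{ikx}g_k(\zeta)$, with $k\in(2\pi/M)\mathbb Z_M$.

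*Zero momentum.*—Drive two copies with the same clocks, drawing the same bits at each ring of the leader's clock. The following stages occur in order, each within time $t/5$ w.o.p.

1. The pending particles come to agree, by Lemma 1(ii). From then on, the copies perform the same sweeps with the same bits.
2. The rows $\mathsf X,\mathsf C,\mathsf R,\mathsf S$ come to agree, by the mismatch argument above.
3. A signal occurs, after which the rows $\mathsf Y$ agree.
4. Another signal occurs, after which the rows $\mathsf O$ agree and the leaders step together.
5. After $M$ more steps, the rows $\mathsf E$ and the colors seen from the leaders agree. After $N$ more sweeps, so do all messages, flags, and spacings.

Thus $\zeta_t=\zeta'_t$ w.o.p., which gives Eq. (4) for functions of $\zeta$.

*Nonzero momentum.*—Let $y=\sum_i\mathsf Y_i$. Summing Eq. (S4) over $i$ gives $y'=\lfloor(y+M\eta)/2\rfloor$. If $n$ active sweeps lie strictly between two consecutive signals, the second signal therefore loads into $\mathsf O$ a row with

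$$
D=\lfloor MA/2^n\rfloor
$$

ones. Here $A$ is uniform on $\{0,\dots,2^n-1\}$, its binary digits being the intervening bits $\eta$. Each value in $\{0,\dots,M-1\}$ has probability within $2^{-n}$ of $1/M$. For $k\ne0$ and $n\ge M\ge9$, it follows that

$$
|\mathbb E\,e^{ikD}|\le M2^{-n}\le2^{-(n+1)/2}. \tag{S7}
$$

Condition on the clocks and on all drawn bits except the $\eta$'s. This fixes the signals. Let $s_0<\dots<s_r$ be those in the time window $[t/5,4t/5]$. By (∗) and Lemma 1(i), the following hold w.o.p.:

- We have $s_r-s_0\ge ct$, because both $[t/5,2t/5]$ and $[3t/5,4t/5]$ contain a signal.
- All signals from $s_0$ on are more than $M$ apart.
- The window $[4t/5,t]$ contains $M$ active sweeps and, after them, at least $M+N$ idle sweeps.

For $1\le j\le r$, let $D_j$ be the number of ones loaded at $s_j$. The $D_j$ depend on disjoint sets of $\eta$'s and are independent. The row loaded at $s_j$ is shifted out completely before the next signal, and causes exactly $D_j$ steps. The only other trace that these $\eta$'s leave is in the row $\mathsf E$, the colors, the messages, and the spacings. The final sweeps overwrite all of these.

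Hence neither $\zeta_t$ nor $x_t-\sum_jD_j$ depends on the $\eta$'s between $s_0$ and $s_r$. Averaging over these bits and using Eq. (S7) produces a factor of modulus at most

$$
\prod_{j=1}^r2^{-(s_j-s_{j-1})/2}=2^{-(s_r-s_0)/2}\le2^{-ct/2}.
$$

Therefore $|\mathbb E\,e^{ikx_t}g(\zeta_t)|\le C_Me^{-ct}\max|g|$ for every $k\neq0$.

Summing over $k$ proves Eq. (4) for regular initial configurations. By Lemma 5, any configuration is regular at time $t/2$ w.o.p., so the Markov property extends Eq. (4) to all initial configurations. This proves the Proposition. ∎
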